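\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \A {\mathcal A}
\def \C {\mathcal C}
\def \T {\mathcal T}
\def \x {\mathbf x}
\def \y {\mathbf y}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}
\title{Entropy on rational curves is preimage entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the topological entropy of a continuous map of a rational curve equals its pointwise preimage entropy. On a hereditarily locally connected continuum it is enough to count the components of preimages, so monotone maps have zero entropy there. This fails on rational curves, where monotone maps can have any finite positive entropy.
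\end{abstract}

\maketitle

\section{Introduction}

By a topological dynamical system (t.d.s.) $(X,T)$ we mean a continuous self-map $T$, not necessarily invertible, of a compact metric space $X$. When $X$ is a curve, entropy tends to come from the failure of $T$ to be injective. For piecewise monotone interval maps this is the theorem of Misiurewicz and Szlenk \cite{MS}. For graph maps, Nitecki and Przytycki \cite{NP} showed that the entropy can be computed from the sets $T^{-n}z$. How far this principle reaches is measured by the classical hierarchy of curves
$$\text{regular}\Rightarrow\text{hereditarily locally connected}\Rightarrow\text{rational}\Rightarrow\text{Suslinian}$$
(see Section \ref{s-2} for the definitions).

Seidler \cite{S} proved that homeomorphisms of regular curves have zero entropy, and conjectured the same for rational curves. Kato \cite{K93} asked the question for Suslinian continua; see \cite{L} for the history. Both problems were recently solved in \cite{Ind}: every homeomorphism of a Suslinian continuum has zero entropy.

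Seidler's theorem also has a non-invertible form, due to Kato \cite{K04,K07}. On a regular curve, monotone maps have zero entropy, and the entropy of more general maps is bounded in terms of the number of components of $T^{-n}z$. This leaves the non-invertible half of the Seidler--Kato problem. Must a monotone map of a rational curve have zero entropy? Is the entropy of a map of a rational curve controlled by its preimages at all? As far as we know, both questions were open beyond regular curves. We answer the second positively and the first negatively, and we locate the step of the hierarchy at which Kato's theorem breaks down.

Write $h_p(T)$ for Hurley's pointwise preimage entropy \cite{H}, and $c_n(z)$ for the number of components of $T^{-n}z$.

\begin{thm}\label{thm-A}
Let $(X,T)$ be a t.d.s.\ on a rational curve. Then $h_{\rm top}(T)=h_p(T)$. In particular, if every point has at most $k$ preimages, then $h_{\rm top}(T)\le\log k$.
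\end{thm}

\begin{thm}\label{thm-B}
Let $(X,T)$ be a t.d.s.\ on a hereditarily locally connected continuum. Then
$$h_{\rm top}(T)\le\sup_{z\in X}\liminf_{n\to\infty}\frac1n\log c_n(z).$$
In particular, if $T$ is confluent and $c_1(z)\le k$ for all $z$, then $h_{\rm top}(T)\le\log k$, and if $T$ is monotone, then $h_{\rm top}(T)=0$.
\end{thm}

\begin{thm}\label{thm-C}
For every $a\in(0,\infty)$ there are a rational curve $X$ and a monotone map $T:X\to X$ with $h_{\rm top}(T)=a$.
\end{thm}

Theorems \ref{thm-A} and \ref{thm-B} do not reduce to the invertible case, because the natural extension of a map of a curve need not be Suslinian. Seidler's count of boundary points is not available either, because the boundaries are infinite.

In its place we use an idea of Xu and Hu \cite{XH}, who showed that frequently stable minimal systems are almost automorphic. They average the images of a ball to get an invariant measure on the hyperspace. A countability argument then finds one ball that lies in the random set with positive probability, and this is exploited along time windows chosen afterwards. We average a whole chain of continua. Countability now gives finitely many points, one of which lies in the random continuum with probability close to one, and by invariance the same points serve for every time window. Growing a continuum until one of its iterates reaches a fixed size is a device of Ma\~n\'e \cite{M} and Kato \cite{K93}. The resulting ordering of the times resembles the invariant random orders of Kieffer \cite{Ki}.

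Section \ref{s-2} collects definitions and known facts. Theorems \ref{thm-A}, \ref{thm-B} and \ref{thm-C} are proved in Sections \ref{s-3}, \ref{s-4} and \ref{s-5}, respectively.

\section{Preliminaries}\label{s-2}
We write $|A|$ for the cardinality of $A$ and use the convention $\log0=0$. The metric $d$ on $X$ is scaled so that $\diam X\le1$.

\subsection{Continua}
A continuum is a nonempty compact connected metric space. A nondegenerate continuum is a \emph{regular curve} (resp.\ a \emph{rational curve}) if it has a base of open sets with finite (resp.\ countable) boundaries. A continuum is \emph{hereditarily locally connected} if all its subcontinua are locally connected. It is \emph{Suslinian} if every disjoint family of nondegenerate subcontinua is countable. The implications displayed in the introduction are classical \cite[\S51]{Ku}.

Call a set $Z\subset X$ \emph{piercing} if it meets every nondegenerate subcontinuum of $X$. A rational curve has a countable piercing set, namely the union of the boundaries of a suitable countable base.

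A continuous surjection $T:X\to X$ is \emph{monotone} if every set $T^{-1}z$ is connected. It is \emph{confluent} if, for every subcontinuum $C$, each component of $T^{-1}C$ is mapped onto $C$. Under a monotone map the preimage of a continuum is a continuum. So monotone maps are confluent, and their iterates are monotone.

For a continuum $W$, let $\C(W)$ be the space of its subcontinua with the Hausdorff metric. It is compact. We use the following standard results; see \cite[Theorem 14.6]{IN}, \cite[Theorem 10.4]{N} and \cite[\S\S1.2--1.3]{E}, respectively.

\begin{thm}\label{thm-facts}
Let $W$ be a continuum.
\begin{itemize}
\item[(1)] For each $x\in W$ there is a compact connected subset of $\C(W)$ which is linearly ordered by inclusion and contains $\{x\}$ and $W$.
\item[(2)] If $W$ is hereditarily locally connected and $K_p\to K$ in $\C(W)$ with $K$ nondegenerate, then $K_p\cap K\ne\emptyset$ for all large $p$.
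\item[(3)] A separable metric space which is a countable union of closed zero-dimensional subsets is zero-dimensional. If $V\subset W$ is zero-dimensional, then $W$ has a base of open sets whose boundaries miss $V$.
\end{itemize}
\end{thm}

\subsection{Entropy}
Let $(X,T)$ be a t.d.s. For $n\ge1$ put
$$d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy),\qquad \bar d_n(x,y)=\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy),$$
and put $d_0=0$. A set is $(n,\epsilon)$-separated if its distinct points are at $d_n$-distance greater than $\epsilon$. Let $s_n(E,\epsilon)$ be the largest cardinality of an $(n,\epsilon)$-separated subset of $E$. Define
$$h_p(T,z)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log s_n(T^{-n}z,\epsilon),\qquad h_p(T)=\sup_{z\in X}h_p(T,z).$$
Clearly $h_p(T)\le h_{\rm top}(T)$. By the variational principle, $h_{\rm top}(T)$ is the supremum of $h_\mu(T)$ over the ergodic measures $\mu$ \cite{W}.

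\subsection{Natural extension}
Put
$$\hat X=\{\x=(x_j)_{j\in\Z}\in X^\Z:Tx_j=x_{j+1}\text{ for all }j\}.$$
Let $\pi_j\x=x_j$, and let $S$ be the homeomorphism of $\hat X$ given by $(S\x)_j=x_{j+1}$. If $X$ is a continuum, so is $\hat X$. The set $\pi_j\hat X$ does not depend on $j$. An ergodic measure $\mu$ of $T$ lifts to an ergodic measure $\hat\mu$ of $S$. If $h_\mu(T)>0$, then $\pi_0\hat X$ has more than one point.

The next lemma is a version of a well-known estimate of Katok \cite{Ka}. We include the proof.

\begin{lem}\label{l-ent}
Let $\mu$ be ergodic and $0<h<h_\mu(T)$. There are $\delta>0$ and Borel sets $G_1\subset G_2\subset\cdots\subset\hat X$ with $\hat\mu(G_N)\to1$ such that
\begin{equation}\label{eq-ent}
\hat\mu\{\x\in G_N:\bar d_n(x_{-n},y)\le\delta\}\le e^{-nh}\quad\text{for all }n\ge N\text{ and }y\in X.
\end{equation}
\end{lem}
\begin{proof}
Choose a Borel partition $P=\{P_1,\dots,P_b\}$ and $\gamma>0$ with $h_\mu(T,P)>h+2\gamma$. Choose $\eta>0$ so small that $\sum_{i\le5\eta n}\binom ni b^i\le e^{\gamma n}$ for all $n$. Take compact sets $C_i\subset P_i$ whose union $C$ has measure greater than $1-\eta$. Let $\theta>0$ be a lower bound for the distances between distinct sets $C_i$, and put $\delta=\eta\theta/2$.

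The $n$-name of $\x$ is the list of atoms of $P$ containing $x_{-n},\dots,x_{-1}$. Let $G_N$ consist of those $\x$ for which the following hold for all $n\ge N$: the points with the same $n$-name as $\x$ form a set of measure at most $e^{-n(h+\gamma)}$, and at most $2\eta n$ of the points $x_{-n},\dots,x_{-1}$ lie outside $C$. The theorems of Shannon--McMillan--Breiman and Birkhoff, applied to $S^{-1}$, give $\hat\mu(G_N)\to1$.

If $\x,\x'$ belong to the set in \eqref{eq-ent}, then $\bar d_n(x_{-n},x'_{-n})\le\eta\theta$. So $d(x_j,x'_j)\ge\theta$ for at most $\eta n$ indices $j\in[-n,-1]$, and the two $n$-names differ in at most $5\eta n$ places. Hence at most $e^{\gamma n}$ names occur in this set, and \eqref{eq-ent} follows.
\end{proof}

\subsection{The hyperspace of chains}\label{ss-chain}
Let $X$ be a continuum. A \emph{chain} is a compact connected set $\alpha\subset\C(\hat X)$ which is linearly ordered by inclusion and contains $\hat X$ and a singleton $\{r(\alpha)\}$. These properties pass to Hausdorff limits. So the set $\A$ of chains is a compact subset of the hyperspace of $\C(\hat X)$, and $r:\A\to\hat X$ is continuous. By Theorem \ref{thm-facts}(1), $r$ is onto. The map $S$ induces a homeomorphism of $\A$, still denoted by $S$, and $rS=Sr$.

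Fix $0<\epsilon<\diam\pi_0\hat X$. For $\alpha\in\A$ and $j\in\Z$, the members $K\in\alpha$ with $\diam\pi_jK\le\epsilon$ form a nonempty compact linearly ordered family. Let $K_j(\alpha)$ be its largest element. The function $K\mapsto\diam\pi_jK$ is continuous and nondecreasing on the connected set $\alpha$. Hence
\begin{equation}\label{eq-K}
\begin{gathered}
r(\alpha)\in K_j(\alpha),\qquad\diam\pi_jK_j(\alpha)=\epsilon,\\
\diam\pi_iK_j(\alpha)\le\epsilon\quad\text{whenever }K_j(\alpha)\subset K_i(\alpha).
\end{gathered}
\end{equation}
Also $K_0(S^j\alpha)=S^jK_j(\alpha)$.

\section{Proof of Theorem \ref{thm-A}}\label{s-3}
Rationality is used only through the existence of a countable piercing set, so we prove a more general statement.

\begin{thm}\label{thm-D}
Let $(X,T)$ be a t.d.s.\ on a continuum which has a countable piercing set $Z$. Then $h_{\rm top}(T)=\sup_{z\in Z}h_p(T,z)$.
\end{thm}

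Theorem \ref{thm-A} follows, its last assertion because $|T^{-n}z|\le k^n$. We first lift measures to the hyperspace.

\begin{lem}\label{l-lift}
For every $S$-invariant probability measure $\hat\mu$ on $\hat X$ there is an $S$-invariant probability measure $\nu$ on $\A$ with $r_*\nu=\hat\mu$.
\end{lem}
\begin{proof}
Since $r$ is a continuous surjection of compact metric spaces, there is a probability measure $\nu_0$ on $\A$ with $r_*\nu_0=\hat\mu$. Each average $\frac1n\sum_{i=0}^{n-1}S^i_*\nu_0$ projects to $\hat\mu$. Let $\nu$ be a weak$^*$ limit point of these averages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-D}]
Let $\mu$ be ergodic and $0<h<h_\mu(T)$. It suffices to find $z\in Z$ with $h_p(T,z)\ge h$. Take $\delta$ and $G_N$ from Lemma \ref{l-ent}, and $\nu$ from Lemma \ref{l-lift}. Fix $\epsilon>0$ with $3\epsilon\le\delta$ and $\epsilon<\diam\pi_0\hat X$.

\begin{cl}\label{c-1}
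There is a finite set $Z_0\subset Z$ such that the closed set
$$\A_0=\{\alpha\in\A:\pi_0K_0(\alpha)\cap Z_0\neq\emptyset\}$$
satisfies $\nu(\A_0)\ge1-\epsilon/4$.
\end{cl}
\begin{proof}
For $z\in Z$, we have $z\in\pi_0K_0(\alpha)$ exactly when some $K\in\alpha$ satisfies $z\in\pi_0K$ and $\diam\pi_0K\le\epsilon$. This is a closed condition on $\alpha$. By \eqref{eq-K}, the continuum $\pi_0K_0(\alpha)$ is nondegenerate, so it meets $Z$. Thus these countably many closed sets cover $\A$, and finitely many of them cover all but $\epsilon/4$ of the measure.
\end{proof}

For $z\in Z_0$ and $k\ge0$, let $E_{k,z}$ be a maximal $(k,\epsilon)$-separated subset of $T^{-k}z$. Put
$$E_n=\bigcup_{z\in Z_0}\bigcup_{k=0}^{n-1}E_{k,z},\qquad V_n=\{\x\in\hat X:\bar d_n(x_{-n},y)\le3\epsilon\text{ for some }y\in E_n\}.$$

\begin{cl}\label{c-2}
$\hat\mu(V_n)\ge3/4$ for every $n\ge1$.
\end{cl}
\begin{proof}
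Let $J=\{-n,\dots,-1\}$. Since $\nu$ is invariant, Claim \ref{c-1} and Markov's inequality show that the chains $\alpha$ with
\begin{equation}\label{eq-good}
|\{j\in J:S^j\alpha\notin\A_0\}|<\epsilon n
\end{equation}
form a set of measure at least $3/4$. It is therefore enough to show that $\x=r(\alpha)\in V_n$ for every such $\alpha$.

Enumerate $J$ as $j_1,\dots,j_n$ so that $K_{j_1}(\alpha)\subset\cdots\subset K_{j_n}(\alpha)$. By \eqref{eq-good}, there is $p\le\lceil\epsilon n\rceil$ such that $j=j_p$ satisfies $S^j\alpha\in\A_0$. Put $K=K_j(\alpha)$. By \eqref{eq-K}, $\diam\pi_{j_i}K\le\epsilon$ for $i\ge p$. The other $p-1<\epsilon n$ diameters are at most $1$, so
$$\frac1n\sum_{i\in J}\diam\pi_iK\le2\epsilon.$$

Since $S^j\alpha\in\A_0$, there is $\y\in K$ with $z:=y_j\in Z_0$. As $\x\in K$, we get $\bar d_n(x_{-n},y_{-n})\le2\epsilon$. Put $k=n+j\in[0,n-1]$. Then $y_{-n}\in T^{-k}z$, so some $y'\in E_{k,z}$ satisfies $d_k(y_{-n},y')\le\epsilon$. The orbits of $y_{-n}$ and $y'$ coincide from time $k$ on, and hence $d_n(y_{-n},y')\le\epsilon$. Therefore $\bar d_n(x_{-n},y')\le3\epsilon$.
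\end{proof}

Choose $N$ with $\hat\mu(G_N)\ge3/4$. For $n\ge N$, Claim \ref{c-2} and \eqref{eq-ent} give
$$\frac12\le\hat\mu(V_n\cap G_N)\le e^{-nh}\sum_{z\in Z_0}\sum_{k=0}^{n-1}s_k(T^{-k}z,\epsilon).$$
Suppose $h_p(T,z)<h$ for all $z\in Z_0$. As $Z_0$ is finite, there is $h'\in(0,h)$ such that the double sum is $O(ne^{nh'})$. This contradicts the last inequality.
\end{proof}

\section{Proof of Theorem \ref{thm-B}}\label{s-4}
In this section $X$ is a nondegenerate hereditarily locally connected continuum. It is rational, so it has a countable piercing set $Z$. We need two finiteness lemmas.

\begin{lem}\label{l-stable}
For each $\epsilon>0$ there are a finite set $Q\subset X$ and $M\in\N$ with the following property. Let $n\ge M$, and let $K\subset X$ be a continuum with
\begin{equation}\label{eq-stable}
\diam K\ge\epsilon\quad\text{and}\quad\diam T^iK\le\epsilon\ \text{ for }1\le i\le n.
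\end{equation}
Then there is $q\in Q$ such that $d_n(x,q)\le2\epsilon$ for all $x\in TK$.
\end{lem}
\begin{proof}
The continua satisfying \eqref{eq-stable} form a compact set $\mathcal S_n\subset\C(X)$, and these sets decrease. Put $\mathcal S=\bigcap_n\mathcal S_n$. By Theorem \ref{thm-facts}(2), each $L\in\mathcal S$ has an open neighbourhood in $\C(X)$ all of whose members meet $L$. Finitely many of these neighbourhoods, belonging to $L_1,\dots,L_b$ say, cover $\mathcal S$. By compactness they cover $\mathcal S_M$ for some $M$. Pick $q_i\in TL_i$ and put $Q=\{q_1,\dots,q_b\}$.

If $n\ge M$ and $K\in\mathcal S_n$, then $K$ meets some $L_i$. The sets $TK$ and $TL_i$ then intersect, and both have $d_n$-diameter at most $\epsilon$. So $q=q_i$ works.
\end{proof}

\begin{lem}\label{l-finite}
For $\epsilon>0$ and $k\ge1$, only finitely many $z\in X$ are such that $T^{-k}z$ has a component of diameter at least $\epsilon$.
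\end{lem}
\begin{proof}
Otherwise there are distinct points $z_p$ and continua $K_p\subset T^{-k}z_p$ of diameter at least $\epsilon$. We may assume that $z_p\to z$ and $K_p\to K$. Then $K\subset T^{-k}z$ is nondegenerate and meets at most one $K_p$. This contradicts Theorem \ref{thm-facts}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Let $\mu$ be ergodic and $0<h<h_\mu(T)$. We find $z$ with $\liminf_n\frac1n\log c_n(z)\ge h$. Take $\delta$ and $G_N$ from Lemma \ref{l-ent}. Fix $\epsilon>0$ with $3\epsilon\le\delta$ and $\epsilon<\diam\pi_0\hat X$, and take $Q$ and $M$ from Lemma \ref{l-stable}. Put
$$B_n=\{\x\in\hat X:d_n(x_{-n},q)\le3\epsilon\text{ for some }q\in Q\}.$$
By \eqref{eq-ent}, $\hat\mu(B_n\cap G_N)\le|Q|e^{-nh}$ for $n\ge N$. By the Borel--Cantelli lemma, almost every $\x$ lies in only finitely many $B_n$.

Call a continuum $K\subset\hat X$ \emph{unstable} if $\diam\pi_0K=\epsilon$ and $\diam\pi_jK\le\epsilon$ for all $j<0$. The unstable continua form a compact family, so their union $U$ is closed.

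\begin{cl}\label{c-3}
$\hat\mu(U)>0$.
\end{cl}
\begin{proof}
Let $\x$ lie in only finitely many $B_n$. Choose a chain $\alpha$ with $r(\alpha)=\x$, and write $K_j=K_j(\alpha)$. Call $j\le0$ a record if $K_j\subset K_i$ for all $j<i\le0$. In particular, $0$ is a record.

Suppose $j=-n-1$ is a record and $n\ge M$. By \eqref{eq-K}, the continuum $\pi_jK_j$ satisfies \eqref{eq-stable}. Its image under $T$ contains $x_{-n}$, so $\x\in B_n$ by Lemma \ref{l-stable}. Hence there are only finitely many records. Let $j$ be the smallest.

If $K_i\subsetneq K_j$ for some $i<j$, then the largest such $i$ would be a record. So $K_j\subset K_i$ for all $i<j$. By \eqref{eq-K}, the continuum $S^jK_j$ is unstable, and thus $S^j\x\in U$. We have shown that the translates of $U$ cover almost all of $\hat X$.
\end{proof}

Choose $N\ge M$ so that
$$U'=(U\cap G_N)\setminus\bigcup_{n\ge N}B_n$$
has positive measure. Let $F$ be the set of $z$ such that, for some $1\le k\le N$, the set $T^{-k}z$ has a component of diameter at least $\epsilon$. By Lemma \ref{l-finite}, $F$ is finite.

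If $K$ is unstable, then $\pi_0K$ contains a nondegenerate subcontinuum which misses $F$. So $\pi_0K$ meets $Z\setminus F$. Let $U_z$ be the union of the unstable continua $K$ with $z\in\pi_0K$. The sets $U_z$ with $z\in Z\setminus F$ are closed, countable in number, and cover $U$. Fix $z\in Z\setminus F$ with $\hat\mu(U'\cap U_z)>0$.

Let $\x\in U'\cap U_z$. There is $\y\in\hat X$ with $y_0=z$ and $d(x_j,y_j)\le\epsilon$ for all $j\le0$. Let $C_k$ be the component of $T^{-k}z$ containing $y_{-k}$. Then $C_0=\{z\}$ and $TC_{k+1}\subset C_k$.

\begin{cl}\label{c-4}
$\diam C_k<\epsilon$ for all $k\ge0$.
\end{cl}
\begin{proof}
Otherwise let $k$ be the least index with $\diam C_k\ge\epsilon$. Since $z\notin F$, we have $n:=k-1\ge N$. As $T^iC_k\subset C_{k-i}$ for $1\le i\le n$, the continuum $C_k$ satisfies \eqref{eq-stable}. Lemma \ref{l-stable} gives $q\in Q$ with $d_n(y_{-n},q)\le2\epsilon$. Then $\x\in B_n$, contrary to $\x\in U'$.
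\end{proof}

Let $n\ge N$ with $c_n(z)<\infty$, and choose one point in each component of $T^{-n}z$. By Claim \ref{c-4}, the continuum $C_n$ has $d_n$-diameter less than $\epsilon$. So for every $\x\in U'\cap U_z$, the point $x_{-n}$ is within $d_n$-distance $2\epsilon$ of a chosen point. Now \eqref{eq-ent} gives
$$0<\hat\mu(U'\cap U_z)\le c_n(z)e^{-nh}.$$
This also holds when $c_n(z)=\infty$. The main inequality follows.

Finally, let $T$ be confluent with $c_1\le k$, let $C\subset X$ be a continuum, and fix $x\in C$. Each component of $T^{-1}C$ contains a component of $T^{-1}x$, so $T^{-1}C$ has at most $k$ components. By induction $c_n\le k^n$. Monotone maps are the case $k=1$.
\end{proof}

\section{Proof of Theorem \ref{thm-C}}\label{s-5}
Iterates of monotone maps are monotone, so we may assume $a<\log2$. By Grillenberger's theorem \cite{G} there is a minimal subshift $Y\subset\{-1,1\}^\Z$ of entropy $a$. Fix $y^*\in Y$.

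The plan is to join each point of $Y$ to the zero sequence by erasing it gradually from the right. This produces uncountably many disjoint arcs. We glue them at a dense set of parameters, by forgetting everything to the left of a long initial word of $y^*$. To keep the fibres connected, we allow a new erasure to start at each such place.

\subsection{Blocks and tails}
We work in $[-1,1]^\Z$, with the product topology, coordinatewise operations, and the shift $(\sigma w)_n=w_{n+1}$. For $m\in\Z$ let $1_m$ be the indicator of $\{n:n\ge m\}$. For $t\in[-\infty,\infty]$ put
$$\rho_t(n)=\min\{1,\max\{0,t-n\}\}.$$
Thus $\rho_{-\infty}=0$, $\rho_\infty=1$, and $\rho_t$ depends continuously on $t$. If $t=i/2^j$ with $i$ odd and $j\ge1$, we say that $t$ has \emph{level} $\ell(t)=j$. We also put $\ell(\infty)=0$.

A \emph{block} of $y\in Y$ is a pair $(m,t)$, with $m\in\Z$, of one of the following two kinds:
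\begin{itemize}
\item $\ell(t)=j\ge1$, and $m$ is the largest integer such that $m+j\le t$ and $y_m\cdots y_{m+j-1}=y^*_0\cdots y^*_{j-1}$;
\item $t=\infty$, and $y_{m+i}=y^*_i$ for all $i\ge0$.
\end{itemize}
Whether $(m,t)$ is a block of $y$ depends only on the $y_n$ with $m\le n<t$. By minimality, for each $t$ of level $j\ge1$ every $y\in Y$ has a block $(m,t)$, and $t-m$ is bounded in terms of $j$ alone.

A \emph{stack} of $y$ is a list $(m_1,t_1),\dots,(m_k,t_k)$, $k\ge0$, of blocks of $y$ such that
$$t_{i+1}\le m_i\quad\text{and}\quad\ell(t_i)<\ell(t_{i+1})\qquad(1\le i<k).$$
Its \emph{base} is $m_k$, with the convention $m_0=\infty$. Its \emph{profile} is $u=\sum_{i=1}^k1_{m_i}\rho_{t_i}$. The $i$th summand is positive exactly when $m_i\le n<t_i$, so the summands have disjoint supports. If $k\ge1$, we call $yu$ a \emph{tail} with base $m_k$. Let $\T_m$ be the set of all tails with base $m$.

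Say that $y'\in Y$ is \emph{compatible} with a tail $\tau=yu$ if $y'_n$ is the sign of $\tau_n$ whenever $\tau_n\ne0$. In that case the same list is a stack of $y'$, and $\tau=y'u$.

\begin{lem}\label{l-tail}
Each $\T_m$ is countable and compact.
\end{lem}
\begin{proof}
There are countably many possible lists. Each gives finitely many tails, because the signs on a block with $t=\infty$ are prescribed.

Now take a sequence of tails $\tau^p=y^pu^p\in\T_m$. We pass to subsequences freely, and assume $y^p\to y$. Suppose the level $j_p$ of the last block tends to infinity. Then $\tau^p_{m+i}=y^*_i$ for $0\le i<j_p$, so $\tau^p$ converges to the tail given by the single block $(m,\infty)$.

Otherwise the levels are bounded, and we may assume that the number of blocks and their levels are constant. Each $m^p_i$ is at least $m$, so we may assume that it is constant or tends to infinity. When it is constant, we may take $t_i^p$ constant too, since $t_i^p$ is either $\infty$ or confined to a finite set. The constant blocks form a stack of $y$ with base $m$, and the other blocks vanish in the limit. So $\tau^p$ converges to an element of $\T_m$.
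\end{proof}

\subsection{The covering continuum}
Let $\Omega^*$ be the set of all points
\begin{equation}\label{eq-w}
w=y(\rho_s+u),
\end{equation}
where $y\in Y$, $u$ is the profile of a stack of $y$ with base $m_k$, and $-\infty\le s\le m_k$. It contains $Y$, the point $0$ and all tails. Let $\Omega$ be the closure of $\Omega^*$, and put
$$\Omega_m=\{w\in\Omega:1_mw\in\T_m\}.$$
By Lemma \ref{l-tail}, $\Omega_m$ is closed. The point \eqref{eq-w} belongs to $\Omega_{m_i}$ for $1\le i\le k$. Moreover $\sigma\Omega=\Omega$ and $\sigma\T_{m+1}=\T_m$.

\begin{lem}\label{l-closure}
Every $w\in\Omega\setminus\Omega^*$ lies in $\Omega_m$ for infinitely many negative $m$.
\end{lem}
\begin{proof}
Let $w\in\Omega$, and suppose that $w\notin\Omega_m$ for all $m\le M$. We show that $w\in\Omega^*$. Take points $w^p=y^p(\rho_{s_p}+u^p)$ of $\Omega^*$ converging to $w$. Since $\Omega_m$ is closed, each $m\le M$ occurs among the $m_i^p$ for only finitely many $p$.

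If $m_i^p\le M$ for some $i$, take the first such $i$, delete the blocks from the $i$th on, and replace $s_p$ by $t_i^p$. The new point is in $\Omega^*$ and agrees with $w^p$ at all $n\ge m_i^p$. These $m_i^p$ tend to $-\infty$, so the limit is unchanged. We may therefore assume that all the bases exceed $M$.

Pass to a subsequence along which $y^p\to y$, $s_p\to s$, and the bases either tend to $\infty$ or equal a fixed integer $m$. In the first case $w=y\rho_s\in\Omega^*$. In the second case the tails $y^pu^p=1_mw^p$ converge to some $\tau\in\T_m$, and $y$ is compatible with $\tau$. Since $s\le m$, we get $w=y\rho_s+\tau\in\Omega^*$.
\end{proof}

\begin{lem}\label{l-conn}
The space $\Omega$ is connected. For each $\tau\in\T_m$, so is the set $\Omega(\tau)=\{w\in\Omega:1_mw=\tau\}$.
\end{lem}
\begin{proof}
Let $w$ be as in \eqref{eq-w}. For $v\in[-\infty,\infty]$ put $w^v=y\max\{\rho_v,\rho_s+u\}$. We check that $w^v\in\Omega^*$. If $v\le m_k$, then $w^v=y(\rho_{\max\{v,s\}}+u)$. If $m_{i+1}<v\le m_i$ with $0\le i<k$, then $w^v=y(\rho_{\max\{v,t_{i+1}\}}+u')$, where $u'$ is the profile of the first $i$ blocks.

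So $v\mapsto w^v$ is a path in $\Omega^*$ from $w$ to $y$. The path $t\mapsto y\rho_t$ joins $0$ to $y$. Hence $\Omega^*$ is connected, and so is $\Omega$.

Suppose in addition that $w\in\Omega(\tau)$. For $v\le m$ we have $w^v\in\Omega(\tau)$, and $w^m=y\rho_m+\tau$. As $y$ is compatible with $\tau$, the points $y\rho_t+\tau$ with $t\le m$ form a path in $\Omega^*\cap\Omega(\tau)$ from $\tau$ to $w^m$. Thus $\Omega^*\cap\Omega(\tau)$ is connected.

This set is dense in $\Omega(\tau)$. Indeed, if $w\in\Omega(\tau)\setminus\Omega^*$, then Lemma \ref{l-closure} shows that $1_{m'}w$ is a tail for infinitely many $m'<m$. These tails lie in $\Omega^*\cap\Omega(\tau)$ and converge to $w$.
\end{proof}

\subsection{The quotient}
For $b\in\Z$ and $w,w'\in\Omega$, write $w\sim_bw'$ if $w=w'$ or if
$$1_mw=1_mw'\in\T_m\quad\text{for some }m\le b.$$
This is an equivalence relation: for transitivity, use the larger of the two values of $m$. If $w$ lies in no $\Omega_m$ with $m\le b$, its class is $\{w\}$. Otherwise its class is $\Omega(1_mw)$ for the largest such $m$. By Lemma \ref{l-conn}, all classes are connected.

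The relation is closed. Indeed, along a convergent sequence of related pairs of distinct points, we may assume that $m$ is constant or tends to $-\infty$. In the first case Lemma \ref{l-tail} applies, and in the second the two limits are equal.

\begin{proof}[Proof of Theorem \ref{thm-C}]
Let $X=\Omega/{\sim_0}$, with quotient map $\phi$. It is a metrizable continuum. We have
$$\sigma w\sim_0\sigma w'\iff w\sim_1w',$$
and $w\sim_0w'$ implies $w\sim_1w'$. So $\sigma$ induces a continuous surjection $T:X\to X$. The fibre of $T$ over $\phi(\sigma w)$ is the image under $\phi$ of the $\sim_1$-class of $w$, which is connected. Hence $T$ is monotone. The next two claims complete the proof.

\begin{cl}\label{c-5}
$h_{\rm top}(T)=a$.
\end{cl}
\begin{proof}
The map $w\mapsto(w_n)_{n\ge0}$ is constant on $\sim_0$-classes. It therefore defines a factor of $(X,T)$, and this factor contains the one-sided version of $Y$. So $h_{\rm top}(T)\ge a$.

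By \eqref{eq-w} and Lemma \ref{l-closure}, every $w\in\Omega$ agrees, at all large $n$, with $0$ or with a point of $Y$. So every invariant measure of $(\Omega,\sigma)$ is carried by $Y\cup\{0\}$. Hence $h_{\rm top}(T)\le h_{\rm top}(\sigma|_\Omega)=a$.
\end{proof}

\begin{cl}\label{c-6}
$X$ is a rational curve.
\end{cl}
\begin{proof}
By Claim \ref{c-5}, $X$ is nondegenerate. Put
$$D=\phi\Big(\bigcup_{m\le0}\Omega_m\Big),\qquad R=\Omega\setminus\bigcup_{m\le0}\Omega_m.$$
The set $D$ is countable by Lemma \ref{l-tail}. The closed map $\phi$ is injective on $R=\phi^{-1}(X\setminus D)$, so $X\setminus D$ is homeomorphic to $R$. By Theorem \ref{thm-facts}(3), it suffices to show that $R$ is zero-dimensional.

For $\tau\in\T_m$, $m\in\Z$, put
$$A_\tau=\{y\rho_s+\tau:y\in Y\text{ compatible with }\tau,\ -\infty\le s\le m\}.$$
Define $A_0$ in the same way, with $\tau=0$, the empty stack and $m=\infty$. These countably many compact sets cover $\Omega^*$, and $\Omega^*\supset R$ by Lemma \ref{l-closure}. By Theorem \ref{thm-facts}(3) again, it suffices to show that each $R\cap A_\tau$ is zero-dimensional.

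Fix a stack representing $\tau$. Let $H$ be the set of non-integer dyadic rationals $s<m$ whose level is at least $s$ and exceeds all levels in this stack. Then $H$ is dense in $(-\infty,m)$. Let $w=y\rho_s+\tau\in A_\tau$ with $s\in H$. The block $(m',s)$ of $y$ can be appended to the stack, and $m'\le s-\ell(s)\le0$. So $w\in\Omega_{m'}$, and $w\notin R$.

Now let $w\in R\cap A_\tau$. For $n\ge m$ we have $w_n=\tau_n$. For $n<m$, either $w_n\in\{0,\pm1\}$ or $n+|w_n|\in(n,n+1)\setminus H$. Thus each coordinate of $w$ is confined to a subset of $[-1,1]$ containing no interval. So $R\cap A_\tau$ lies in a product of zero-dimensional spaces, and is zero-dimensional.
\end{proof}

This proves Theorem \ref{thm-C}.
\end{proof}

\begin{rem}
Some hypothesis on $X$ is needed in Theorem \ref{thm-A}. The cone over the two-sided full shift is a homeomorphism of the Cantor fan with $h_p=0<h_{\rm top}$. For homeomorphisms, Theorem \ref{thm-A} is Seidler's conjecture, which was first proved in \cite{Ind}. We do not know whether $h_{\rm top}=h_p$ holds for all maps of all Suslinian continua, nor whether the curve in Theorem \ref{thm-C} can be chosen locally connected.
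\end{rem}

\end{document}
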